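# Gradient regularity for homogeneous degenerate fully nonlinear equations without radial symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birindelli and Demengel proved $C^{1,1/(1+\alpha)}$ regularity for radial solutions of $F(x,Du,D^2u)=f$, where $F$ is homogeneous of degree $\alpha$ and Hölder continuous of exponent $\kappa>1/2$ in the gradient. We remove radial symmetry, rotation invariance and convexity. For $\kappa\ge1/2$, every solution is $C^{1,\min\{\beta_0,1/(1+\alpha)\}}$, with $\beta_0>0$ independent of $\alpha$. For doubly radial solutions $\kappa>1/3$ suffices, and this threshold is sharp. We also prove that $p$-harmonic functions are $C^{1,3-p}$ in every dimension when $2<p<3$.

## 1. Introduction

Let $n\ge2$ and $\alpha>-1$, and let $f$ be bounded. We study
$$F(x,Du,D^2u)=f,\qquad F(x,\xi,M)=|\xi|^\alpha G(x,\xi,M).\tag{1}$$
The following hypotheses are imposed for $\xi,\eta\ne0$, symmetric $M$, and $N\ge0$.

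* **(A1)** $G(x,\xi,0)=0$ and $\lambda\operatorname{tr}N\le G(x,\xi,M+N)-G(x,\xi,M)\le\Lambda\operatorname{tr}N$, where $0<\lambda\le\Lambda$.
* **(A2)** $|G(x,\xi,M)-G(x,\eta,M)|\le\nu\,(|\xi-\eta|/|\xi|)^\kappa\|M\|$, where $0<\kappa\le1$.
* **(A3)** $|G(x,\xi,M)-G(y,\xi,M)|\le\omega(|x-y|)\|M\|$ for some modulus of continuity $\omega$.

A *solution* is a continuous viscosity solution, tested only by functions with nonzero gradient at the contact point. Solutions in the sense of [BD] are included. Continuity of $F$ and hypotheses (H1), (H2), (H4) of [BD] imply (A1)–(A3) locally, with $\kappa>1/2$.

### Previous results

Birindelli and Demengel [BD] proved $C^{1,1/(1+\alpha)}$ regularity for radial solutions. They assume that $\alpha\ge0$, that $F$ is rotation invariant, and that either $n\le3$ or $F$ is convex or concave in $M$.

Later results without symmetry concern particular forms of $G$.

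* For $G$ independent of $\xi$, Imbert and Silvestre [IS1] proved $C^{1,\beta}$ regularity. Araújo, Ricarte and Teixeira [ART] found the optimal exponent. General scalar degeneracies are treated in [BBLL].
* For the normalized $p$-Laplacian $\Delta_p^Nu=\Delta u+(p-2)|Du|^{-2}D^2u\,Du\cdot Du$, Attouchi and Ruosteenoja [AR] proved $C^{1,\beta}$ regularity.
* For that operator with $\alpha=p-2$, reaching the exponent $1/(1+\alpha)$ is the $C^{p'}$ conjecture. It is known in the plane [ATU], for $2<p<2+\varepsilon_n$ [LL], for $p\ge p_0(n)$ [MWZ], and under axial symmetry [O]. See also [PRS, Sh] for $p$ near $2$.

For general dependence on the gradient, the classical estimate of Ladyzhenskaya and Ural'tseva [GT, Ch. 13] differentiates the equation, so it needs coefficients that are Lipschitz in $\xi$. I know of no earlier Hölder gradient estimate for $n\ge3$ covering general principal parts that are only Hölder in $\xi$, even for $a_{ij}(Du)u_{ij}=0$.

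### New results

Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{n-k}$. Call $u$ *biradial* if, for some $1\le k<n$, it depends only on $(d_1(x'),d_2(x''))$, where each $d_i$ is the distance to a point or a linear function of norm one. This includes doubly radial and axially symmetric functions.

**Theorem 1.** *Assume (A1)–(A3), and let $u$ be a bounded solution of (1) in $B_1$. Suppose that one of the following holds:*

*(i) $\kappa\ge1/2$; (ii) $\kappa>1/3$ and $u$ is biradial; (iii) $n=2$.*

*There is $\beta_0=\beta_0(n,\lambda,\Lambda,\nu,\kappa)>0$ such that, for $\beta=\min\{\beta_0,\frac1{1+\alpha}\}$,*
$$\|u\|_{C^{1,\beta}(B_{1/2})}\le C\big(\|u\|_\infty+\|f\|_\infty^{1/(1+\alpha)}\big).\tag{2}$$
*The constant $C$ depends only on $n,\lambda,\Lambda,\nu,\kappa,\alpha,\omega$.*

Case (i) covers every solution for every operator of [BD]. It gives the optimal exponent $1/(1+\alpha)$ whenever $\alpha\ge\beta_0^{-1}-1$. A cap $\beta_0$ is unavoidable, because solutions of uniformly elliptic Hessian equations can have arbitrarily small gradient Hölder exponent [NV]. Case (iii) is close to the classical planar theory and is included because (ii) uses it.

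Case (i) also applies to Lipschitz solutions of uniformly elliptic equations $a_{ij}(Du)u_{ij}=0$ with $a\in C^{1/2}_{\rm loc}(\mathbb R^n)$. To obtain (A2), compose $a$ with the projection onto a large ball.

**Theorem 2.** *Let $n\ge4$. There is a uniformly elliptic matrix field $a(\xi)$, even, $0$-homogeneous and $C^{1/3}$ on the unit sphere, such that $|Du|^\alpha\operatorname{tr}(a(Du)D^2u)=0$ has a doubly radial Lipschitz solution that is not differentiable at $0$.*

So the threshold in (ii) is sharp, and continuity in $\xi$ is not enough in (i).

For the quasilinear model operator of [BD] we obtain an explicit range that does not depend on the dimension.

**Theorem 3.** *Let $2<p<3$. Every $p$-harmonic function is $C^{1,3-p}_{\rm loc}$. Bounded solutions of $|Du|^\alpha\Delta_p^Nu=f$ in $B_1$ satisfy (2), with $C=C(n,p,\alpha,\beta)$, whenever $0<\beta<3-p$ and $\beta\le\frac1{1+\alpha}$. In particular, they are $C^{1,1/(1+\alpha)}_{\rm loc}$ if $\alpha>\frac{p-2}{3-p}$.*

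For radial solutions, ellipticity alone suffices.

**Theorem 4.** *Let $\alpha\ge0$ and assume only (A1). If $u$ is a radial solution in a ball or annulus, then $|Du|^\alpha Du$ is locally Lipschitz, so $u\in C^{1,1/(1+\alpha)}_{\rm loc}$. In a ball the Lipschitz constant is at most $C(n,\lambda,\Lambda,\alpha)\|f\|_\infty$. If $F$ and $f$ are continuous, then $u$ is $C^2$ where $Du\ne0$.*

Two questions are not settled here. One is the range $1/3<\kappa<1/2$ without symmetry. The other is the $C^{p'}$ conjecture, whose exponent exceeds $3-p$ by $(p-2)^2/(p-1)$.

The proof of Theorem 1 builds on the doubling of variables of Ishii and Lions [IL] and on the flatness iteration of [IS1, ART]. Realizing the Lipschitz constant along a line in a rescaled limit is an idea from [CE]. The envelope in Section 8 is in the spirit of [ALL].

## 2. Preliminaries

We write $M[a]=Ma\cdot a$ and $M=M^+-M^-$ with $M^\pm\ge0$. The operator norm is $\|M\|$, and $\mathcal M^\pm$ are the Pucci operators. Put
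$$\operatorname{fl}(u,r)=\min_{q\in\mathbb R^n}\operatorname*{osc}_{B_r}(u-q\cdot x).$$

Since $|G|\le n\Lambda\|M\|$, condition (A2) implies the same condition with any smaller exponent, after enlarging $\nu$. We therefore assume $\kappa\le1/2$. Constants depending only on $n,\lambda,\Lambda,\nu,\kappa$ are called *universal*.

Let $\mathcal G$ be the set of $x$-independent operators satisfying (A1) and (A2). It is compact under locally uniform convergence and invariant under
$$G(\xi,M)\mapsto t^{-1}G(s\xi,tM),\qquad s,t>0.\tag{3}$$
A *$\mathcal G$-solution* is a solution of $G(Du,D^2u)=0$ for some $G\in\mathcal G$. These are preserved by translations, dilations, positive multiples and locally uniform limits.

The same operations preserve biradiality. To check limits, note that the functions $d_i^j-d_i^j(0)$ subconverge, up to a constant, to admissible functions $d_i$. If $d_1(x')=d_1(y')$, there are $y'_j\to y'$ with $d_1^j(y_j')=d_1^j(x')$. This follows from the intermediate value theorem, unless $y'$ is the centre of $d_1$, in which case $y'=x'$. The same holds for $d_2$. Hence the limit function depends only on $(d_1,d_2)$.

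We use the following known results.

**(T1)** [CIL, Thm 3.2] Suppose $u(x)-u(y)-\varphi(x,y)$ has a local maximum, with $\varphi\in C^2$. For every $\iota>0$ there are $(D_x\varphi,X)\in\bar J^{2,+}u(x)$ and $(-D_y\varphi,Y)\in\bar J^{2,-}u(y)$ with $\operatorname{diag}(X,-Y)\le D^2\varphi+\iota I$.

**(T2)** [IS2, Thm 1.1] Bounded functions satisfying $\mathcal M^+(D^2u)+\Lambda|Du|\ge-C$ and $\mathcal M^-(D^2u)-\Lambda|Du|\le C$ where $|Du|\ge1$ obey a uniform interior Hölder estimate.

**(T3)** [CC, Lemma 7.8 and Thm 4.8] Let $0\le w\le1$ and $\mathcal M^-(D^2w)\le\eta$ in $B_{1/2}$, with $0\le\eta\le1$. There are universal $t,c,C>0$ with the following properties. At all points of $B_{1/8}$ outside a set of measure at most $|B_{1/8}|/4$, the function $w$ is touched from below in $B_{1/2}$ by a paraboloid with Hessian $-tI$. If $w\ge1/2$ on a quarter of $B_{1/8}$, then $w\ge c-C\eta$ in $B_{1/8}$.

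**(T4)** [CC, Cor. 5.7] Solutions of uniformly elliptic equations $G(D^2v)=0$ with $G(0)=0$ obey an interior $C^{1,\bar\beta}$ estimate, with $\bar\beta>0$ universal.

**(T5)** [JLM, L] Solutions of $\Delta_p^Nu=0$ are exactly the $p$-harmonic functions. Locally they are uniform limits, as $\eta\downarrow0$, of smooth solutions of $\operatorname{div}((|Du|^2+\eta)^{(p-2)/2}Du)=0$.

## 3. A two-point inequality

For a continuous function $u$ and $h\ge0$, set
$$U(z,h)=\max_{|e|=1}\,\big[u(z+\tfrac h2e)-u(z-\tfrac h2e)\big].$$

**Lemma 5.** *There are universal $\sigma_0,C>0$ with the following property. Let $u$ be a $\mathcal G$-solution, and let $U-\Phi$ have a local maximum at $(z,h)$, where $h>0$ and $\Phi\in C^2$. At this point put*
$$m=\Phi_h,\qquad \sigma=\frac{|D_z\Phi|}m,\qquad H=D^2_{(z,h)}\Phi,\qquad \mathcal E=\|H^+\|+\sigma^{2\kappa}\frac mh .$$
*Assume $m>0$ and $\sigma\le\sigma_0$. Let $e$ attain $U(z,h)$, and put $x=z+\frac h2e$, $y=z-\frac h2e$.*

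*(a) $\|H\|\le C\mathcal E$.*

*(b) If $n=2$, then $\|H\|\le C\|H^+\|$.*

*(c) Suppose $u$ is radial in $x'\in\mathbb R^k$ with $k\ge2$, that $|e'|\ge\frac12$, and that $D_{z'}\Phi\cdot z'\ge0$. Then*
$$\frac m{|x|+|y|}\le C\Big(\mathcal E+\sqrt{\mathcal Em/h}\Big).$$

*Proof.* Apply (T1) to $\varphi=\Phi(\frac{x+y}2,|x-y|)$. The gradients at $x$ and $y$ are $\xi_\pm=me\pm\frac12D_z\Phi$. They are nonzero if $\sigma_0\le\frac12$, so $G(\xi_+,X)\ge0\ge G(\xi_-,Y)$.

Put $N=X-Y$ and $S=(X+Y)/2$. Evaluate the matrix inequality, with $\iota/2$ in place of $\iota$, on $(a+\frac b2,a-\frac b2)$. With $b^\perp=b-(e\cdot b)e$, this gives
$$N[a]+2Sa\cdot b+\tfrac14N[b]\le H[(a,e\cdot b)]+\frac mh|b^\perp|^2+\iota(|a|^2+|b|^2).\tag{4}$$
Let
$$P=\|H^+\|+\iota,\qquad T=\|H\|+\|N\|+\iota,\qquad\theta=\nu(2\sigma)^\kappa.$$

Taking $b=0$ in (4) gives $N\le PI$. By (A1) and (A2),
$$0\le G(\xi_+,X)-G(\xi_-,Y)\le n\Lambda P-\lambda\|N^-\|+\theta\|Y\|.$$
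Since $Y=S-N/2$, for small $\sigma_0$ we get $\|N\|\le C(P+\theta\|S\|)$.

Taking $b=0$, and then $(a,b)=(0,e)$, shows that every diagonal entry of $H$ is at least $-\|N\|-\iota$. Thus $\operatorname{tr}H^-\le C(P+\|N\|)$, and
$$T\le C(P+\theta\|S\|).\tag{5}$$

Inequality (4) also gives $2Sa\cdot b\le T(|a|^2+|b|^2)+\frac mh|b^\perp|^2$. Replacing $(a,b)$ by $(ta,b/t)$ and optimizing in $t$, we obtain
$$\|S\|\le T+\sqrt{Tm/h},\qquad |Se|\le T.\tag{6}$$
Insert (6) into (5). For small $\sigma_0$, Young's inequality gives
$$T\le C(P+\theta^2m/h)\le C(\mathcal E+\iota).\tag{7}$$
Letting $\iota\to0$ proves (a).

Let $n=2$, and let $\tau\perp e$ be a unit vector. By (6), both $X$ and $Y$ equal $S[\tau]\,\tau\otimes\tau+O(T)$. Since $\mathcal M^+(X)\ge0\ge\mathcal M^-(Y)$, we get $\|S\|\le CT$. Then (5) gives $T\le CP$ for small $\sigma_0$, which proves (b).

For (c), note that $|\xi_\pm'|\ge m/4$ and
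$$\xi_+'\cdot x'-\xi_-'\cdot y'=mh|e'|^2+D_{z'}\Phi\cdot z'>0.$$
Suppose $\xi'_+\cdot x'>0$. The alternative $\xi_-'\cdot y'<0$ is treated in the same way using $-u$.

Let $(\eta,Z)$ be a superjet of $u$ at a point $w$ with $w'\ne0$, and let $\tau\in\mathbb R^k$ be a unit vector orthogonal to $w'$. The function $u$ is constant on the circle $(w'\cos t+|w'|\tau\sin t,w'')$. Expanding at $t=0$ gives
$$\eta'\cdot\tau=0,\qquad |w'|^2Z[(\tau,0)]\ge\eta'\cdot w'.$$
Pass to the closure of the jets. Then $\xi_+'$ is a positive multiple of $x'$, and $\|X\|\ge|\xi'_+|/|x'|$. Since $\|X\|\le\|S\|+T$, part (c) follows from (6) and (7). ∎

**Lemma 6.** *A $\mathcal G$-solution in $B_1$ satisfies $\operatorname{Lip}(u;B_{1/2})\le C\operatorname{osc}_{B_1}u$, with $C$ universal.*

*Proof.* Normalize so that $\operatorname{osc}u\le1$. Put
$$d=\tfrac9{16}-|z|^2,\qquad t=h/d,\qquad\Phi=L(t-t^{1+\kappa})$$
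on $\{d>0,\ 0\le t\le t_0\}$. Here $t_0\le1/4$ is small and $L=(t_0-t_0^{1+\kappa})^{-1}$.

We have $U\le\Phi$ at $t=t_0$, and $U\to0$ uniformly as $h\to0$. So a positive supremum of $U-\Phi$ would be attained in the interior. At such a point,
$$\frac L{2d}\le m\le \frac Ld,\qquad \sigma\le2t,\qquad \|H^+\|\le \frac{CL}{d^2},\qquad \|H\|\ge|\Phi_{hh}|\ge\frac{\kappa Lt^{\kappa-1}}{d^2}.$$
Lemma 5(a) gives $t^{\kappa-1}\le C(1+t^{2\kappa-1})$, which is false for small $t_0$. Thus $U\le\Phi\le Lh/d$. ∎

## 4. Compactness

Let $G\in\mathcal G$, $\varepsilon>0$ and $q\in\mathbb R^n$. Call $u\in C(B_1)$ an *$(\varepsilon,q)$-solution* for $G$ if $\operatorname{osc}_{B_1}(u-q\cdot x)\le1$ and
$$\pm G(D\phi,D^2\phi)\ge-\varepsilon\big(1+|D\phi-q|+\|D^2\phi\|\big)$$
whenever $\phi$ touches $u$ from above $(+)$ or below $(-)$ with $|D\phi|\ge\varepsilon$.

**Lemma 7.** *Let $u_j$ be $(\varepsilon_j,q_j)$-solutions for $G_j\in\mathcal G$, with $\varepsilon_j\to0$ and $u_j(0)=0$. The following convergences hold locally uniformly along a subsequence.*

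*(a) If $q_j$ is bounded, then $G_j\to G$ and $u_j\to u$, where $G(Du,D^2u)=0$.*

*(b) If $|q_j|\to\infty$, then $G_j(q_j,\cdot)\to G_\infty$ and $v_j=u_j-q_j\cdot x\to v$, where $G_\infty(D^2v)=0$.*

*Proof.* We use Pucci operators with constants $\lambda/2$ and $2\Lambda$, which absorb the term $\varepsilon_j\|D^2\phi\|$. Part (a) follows from (T2) and stability of viscosity solutions.

For (b) we use an oscillation lemma of the type introduced by Savin [Sa].

*Claim.* There are universal $K,\eta>0$ and $\tau\in(0,\frac12)$ with the following property. Suppose $0\le v\le1$ in $B_1$, and that $\mathcal M^+(D^2v)\ge-\eta$ and $\mathcal M^-(D^2v)\le\eta$ hold for test functions with gradient at most $K$. Then $\operatorname{osc}_{B_{1/8}}v\le1-\tau$.

Replacing $v$ by $1-v$ if necessary, assume $v\ge\frac12$ on half of $B_{1/8}$. Take $t$ from (T3), let $K=5+t$, and put
$$w(x)=\inf_{y\in B_1}\big(v(y)+K|x-y|\big).$$
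For $x\in B_{1/2}$ the infimum is attained. A test function touching $w$ from below has gradient at most $K$, and a translate of it touches $v$ from below. Hence $\mathcal M^-(D^2w)\le\eta$ in $B_{1/2}$, with no restriction on test functions.

At a contact point given by (T3), the paraboloid has slope at most $4+t/8<K$, because $0\le w\le1$. At a point where $w<v$, the function $w$ decreases at rate $K$ toward the minimizer $y$. Therefore $w=v$ at every contact point, and $w\ge\frac12$ on a quarter of $B_{1/8}$. By (T3), $v\ge w\ge c-C\eta$ in $B_{1/8}$. This proves the claim.

The functions $v_j$ satisfy these Pucci inequalities for gradients up to $K_j=\min\{|q_j|/2,\varepsilon_j^{-1/2}\}\to\infty$, with right-hand side $\varepsilon_j(1+K_j)\to0$. For large $j$, the claim can therefore be iterated any fixed number of times:
$$\limsup_{j\to\infty}\ \operatorname*{osc}_{B_{8^{-l}r}(x_0)}v_j\le(1-\tau)^l\qquad\text{if }B_r(x_0)\subset B_1 .$$
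So $(v_j)$ is equicontinuous. Finally,
$$|G_j(q_j+\xi,M)-G_j(q_j,M)|\le\nu(|\xi|/|q_j|)^\kappa\|M\|\to0,$$
and stability gives (b). ∎

By (T4) there is a universal $\rho_1\le\frac14$ such that all limits in (b) satisfy $\operatorname{fl}(v,\rho_1)\le\rho_1/4$. Arguing by contradiction gives the following.

**Corollary 8.** *There are universal $Q,\varepsilon_1>0$ such that every $(\varepsilon_1,q)$-solution with $|q|\ge Q$ satisfies $\operatorname{fl}(u,\rho_1)\le\rho_1/2$.*

## 5. A Liouville theorem

**Proposition 9.** *In each of the cases (i)–(iii), a globally Lipschitz $\mathcal G$-solution on $\mathbb R^n$ is affine.*

### Cases (i) and (iii)

We may assume $u(0)=0$ and $\operatorname{Lip}u=1$. Put $u_R(x)=u(Rx)/R$, and choose $R_j\to\infty$ with $u_{R_j}\to v$ locally uniformly. Then $v$ is a $1$-Lipschitz $\mathcal G$-solution. Denote the corresponding two-point functions by $U_j$ and $V$. In both cases, Lemma 5 gives
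$$\|H\|\le C\big(\|H^+\|+|D_z\Phi|/h\big).\tag{8}$$

*Step 1: $V(z,1)=1$ for some $z$.* Suppose not. For a large universal $K$, consider
$$\Phi=h-\delta h(1+Kh-|z|^2)\quad\text{on }\{|z|^2\le K+1,\ 0\le h\le1\}.$$
By compactness, for sufficiently small $\delta>0$ and all large $j$, we have $U_j\le\Phi$ on $h=1$. On the rest of the boundary, $U_j\le h\le\Phi$.

For small $\delta$, Lemma 5 applies at any interior maximum of $U_j-\Phi$. There,
$$\|H\|\ge2\delta K,\qquad\|H^+\|+|D_z\Phi|/h\le C\delta\sqrt K.$$
This contradicts (8) for large $K$. Hence $U_j\le\Phi$.

Divide by $h$ and let $h\to0$. This gives $|Du(x)|\le1-\delta(1-|x|^2/R_j^2)$ almost everywhere in $B_{R_j}$. Letting $j\to\infty$ contradicts $\operatorname{Lip}u=1$.

*Step 2: $v$ is linear with slope one.* The function $g=h-V\ge0$ vanishes somewhere in $\{h>0\}$. Suppose it does not vanish identically. Then there is a ball $B_r(\zeta_0)$, with $\overline{B_{2r}(\zeta_0)}\subset\{h>0\}$, such that $g>0$ in $B_r(\zeta_0)$ and $g=0$ at a point of its boundary. Use the Hopf barrier
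$$\phi(\zeta)=\delta\big(e^{-K|\zeta-\zeta_0|^2}-e^{-Kr^2}\big),\qquad\zeta=(z,h).$$

For small $\delta$, the function $g-\phi$ is positive on the boundary of the annulus $\{r/2\le|\zeta-\zeta_0|\le2r\}$ and vanishes at a point inside. So it has an interior minimum. At that point, with $\Phi=h-\phi$ and $E=\delta e^{-K|\zeta-\zeta_0|^2}$,
$$\|H\|\ge(K^2r^2-2K)E,\qquad\|H^+\|\le2KE,\qquad|D_z\Phi|\le4KrE.$$
On the annulus, $h$ is bounded below. Choosing $K$ large and then $\delta$ small contradicts (8).

Thus $V(0,h)=h$ for all $h$. So $v$ has slope one along arbitrarily long segments centred at $0$. By compactness there is a unit vector $e$ with $v(te)=t$ for all $t\in\mathbb R$. Letting $t\to\infty$ in
$$t-|x-te|\le v(x)\le-t+|x+te|$$
gives $v(x)=e\cdot x$.

*Step 3: $u$ is affine.* Fix $0<E\le\min\{\rho_1/4,1/(2Q)\}$. For large $j$ we have $\operatorname{osc}_{B_{R_j}}(u-e\cdot x)\le ER_j$. Put $r_l=\rho_1^lR_j$, $E_l=2^{-l}E$ and $q_0=e$.

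Apply Corollary 8 inductively to $u(r_lx)/(E_lr_l)$. This gives vectors $q_l$ with
$$\operatorname*{osc}_{B_{r_l}}(u-q_l\cdot x)\le E_lr_l,\qquad|q_{l+1}-q_l|\le E_l/\rho_1.$$
The induction continues because $|q_l|\ge1-2E/\rho_1\ge\frac12\ge QE_l$.

Consequently $\operatorname{fl}(u,r)\le Er/\rho_1$ for all $r\le R_j$. Let $j\to\infty$ and then $E\to0$.

### Case (ii)

We first prove that *if $\kappa>1/3$ and $u$ is radial in $x'\in\mathbb R^k$ with $k\ge2$, then $u$ is independent of $x'$.*

Suppose not. Replace $u$ by a multiple of $u(x',\eta x'')$, with $\eta>0$ small. This changes $\lambda,\Lambda,\nu$, but not $\kappa$. We may thus assume
$$\operatorname{Lip}u=1,\qquad |D_{x''}u|\le\tfrac14 .$$
Let $\gamma=3\kappa-1\in(0,\frac12]$ and
$$\Phi=h-\delta h(1+h^\gamma-|z|^2-2h^2)\quad\text{on }\{|z|\le2,\ 0\le h\le1\}.$$
On the boundary, $U\le h\le\Phi$.

Suppose that $U-\Phi$ has a positive interior maximum. There,
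$$h(1-2\delta)\le U\le h(|e'|+\tfrac14),$$
so $|e'|\ge\frac12$ for small $\delta$. Also $m=1+O(\delta)$, and
$$D_z\Phi=2\delta hz,\qquad D_z^2\Phi=2\delta hI,\qquad\Phi_{hh}=-\delta\gamma(1+\gamma)h^{\gamma-1}+12\delta h .$$
It follows that $\|H^+\|\le C\delta$ and $7\|H\|\ge\delta\gamma h^{\gamma-1}$. Since $\sigma\le C\delta h$ and $2\kappa\le1$,
$$\mathcal E\le C\delta^{2\kappa}h^{2\kappa-1}.$$

On the other hand, Lemma 5(a) gives $\mathcal E\ge c\delta h^{\gamma-1}$, and Lemma 5(c) gives $\mathcal E\ge ch$. Therefore
$$\mathcal E\ge c\,(\delta h^{\gamma-1})^{2/3}h^{1/3}=c\,\delta^{2/3}h^{2\kappa-1}.$$
Since $2\kappa>2/3$, the two bounds are incompatible for small $\delta$.

Hence $U\le\Phi$. The same $\delta$ works for every $u_R$. As in Step 1, we get $|Du|\le1-\delta$, a contradiction. This proves the assertion.

Now let $u$ be biradial. After a translation, the assertion removes each block of dimension at least two on which $d_i$ is a distance. What remains is a function of at most two orthonormal linear coordinates. It solves a planar equation satisfying (A1) and (A2), so it is affine by case (iii). ∎

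## 6. Proof of Theorem 1

In case (ii), all solutions in this section are understood to be biradial.

*Improvement of flatness.* There is a universal $\rho_2\le\frac14$ such that every $\mathcal G$-solution with $\operatorname{osc}_{B_1}u\le1+2Q$ satisfies $\operatorname{fl}(u,\rho_2)\le\rho_2/4$.

Indeed, otherwise there are counterexamples $u_j$ at radii $s_j\to0$. By Lemma 6, the functions $(u_j(s_jx)-u_j(0))/s_j$ subconverge to a globally Lipschitz $\mathcal G$-solution $v$ with $\operatorname{fl}(v,1)\ge\frac14$. This contradicts Proposition 9.

Define $\beta_0$ by $\min\{\rho_1,\rho_2\}^{\beta_0}=\frac12$. Use Lemma 7(a) when $|q|\le Q$, and Corollary 8 when $|q|\ge Q$. We obtain $\varepsilon>0$ such that the following holds for $\beta\le\beta_0$.

> **(I)** Every $(\varepsilon,q)$-solution satisfies $\operatorname{fl}(u,\rho)\le\rho^{1+\beta}$ for some $\rho\in\{\rho_1,\rho_2\}$.

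*Iteration.* We show that (I) implies (2) whenever $0<\beta<1$ and $\beta(1+\alpha)\le1$. We only use (I) for rescalings (3) of the frozen operators $G(x_0,\cdot,\cdot)$.

Dividing $u$ by $2\|u\|_\infty+\|f\|_\infty^{1/(1+\alpha)}$, we may assume $\operatorname{osc}u\le1$ and $|f|\le1$. Fix $x_0\in B_{1/2}$ and $r_0\le\frac12$ with $\omega\le\varepsilon$ on $[0,r_0]$. Let $A\ge r_0^{-2}$ be a large constant, chosen below. Starting from $q_0=0$, we construct radii and vectors with
$$\operatorname*{osc}_{B_{r_l}(x_0)}(u-q_l\cdot x)\le Ar_l^{1+\beta},\qquad r_{l+1}/r_l\in\{\rho_1,\rho_2\}.\tag{9}$$
Consecutive inequalities imply $|q_{l+1}-q_l|\le CAr_l^\beta$. Hence $|q_l|\le CA$, with $C$ independent of $A$.

Given (9) at step $l$, put
$$r=r_l,\qquad E=Ar^\beta,\qquad q=q_l/E,\qquad w(x)=\frac{u(x_0+rx)}{Er},$$
and let $\tilde G(\xi,M)=\frac rEG(x_0,E\xi,\frac ErM)$. A test function for $w$ with $|D\phi|\ge\varepsilon$ satisfies
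$$\pm\tilde G(D\phi,D^2\phi)\ge-\varepsilon\|D^2\phi\|-\frac rE|E\,D\phi|^{-\alpha}.$$

If $\alpha\ge0$, the last term has size at most $A^{-1-\alpha}\varepsilon^{-\alpha}$, because $\beta(1+\alpha)\le1$. If $\alpha<0$, then $|E\,D\phi|\le CA(1+|D\phi-q|)$, so its size is at most $CA^{-1-\alpha}(1+|D\phi-q|)$.

Thus $w$ is an $(\varepsilon,q)$-solution once $A$ is large, independently of $l$ and $x_0$. Property (I) gives (9) at step $l+1$.

The vectors $q_l$ converge to some $q_\infty$ with $|q_\infty|\le C$, and
$$|u(x)-u(x_0)-q_\infty\cdot(x-x_0)|\le C|x-x_0|^{1+\beta}.$$
This holds uniformly in $x_0\in B_{1/2}$, which gives (2). ∎

## 7. Proof of Theorem 2

Take $k\ge2$ and $n-k\ge2$, and put
$$u(x)=\frac{|x'|^2-|x''|^2}{|x|},\qquad u(0)=0.$$
This function is known to solve a linear uniformly elliptic equation with discontinuous coefficients; see [HNY], and [M] for a variational use. We show that the coefficients can be chosen as a $C^{1/3}$ function of $Du/|Du|$.

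On the unit sphere, write $s=|x'|$, $t=|x''|$ and $c=s^2-t^2$. Then
$$Du=\big((s^2+3t^2)x',\,-(3s^2+t^2)x''\big).\tag{10}$$
The eigenvalues of $Z=D^2u$ are $0$, $-3c$, $2-c$ and $-2-c$. The last two have multiplicities $k-1$ and $n-k-1$. In particular, $\operatorname{tr}((Z^\pm)^2)\ge1$. Therefore
$$A(x)=I+\frac{\operatorname{tr}Z^-}{\operatorname{tr}((Z^+)^2)}Z^++\frac{\operatorname{tr}Z^+}{\operatorname{tr}((Z^-)^2)}Z^-$$
is even, Lipschitz and uniformly elliptic on the sphere. It satisfies
$$\operatorname{tr}(AZ)=\operatorname{tr}Z+\operatorname{tr}Z^--\operatorname{tr}Z^+=0.$$

We now invert (10). For $\xi\ne0$, let $b_\pm=(|\xi'|\pm|\xi''|)^{1/3}$, using the real cube root, and set
$$\chi(\xi)=\Big(\frac{\xi'}{b_+^2-b_+b_-+b_-^2},\ \frac{-\xi''}{b_+^2+b_+b_-+b_-^2}\Big).$$
Both denominators are at least $\frac34b_+^2$. So $\chi$ is odd, nonvanishing, homogeneous of degree $\frac13$, and locally $C^{1/3}$ away from $0$.

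If $\xi=Du(x)$ with $|x|=1$, then (10) gives $|\xi'|\pm|\xi''|=(s\pm t)^3$. Hence $b_\pm=s\pm t$ and $\chi(\xi)=x$.

The field $a(\xi)=A(\chi(\xi)/|\chi(\xi)|)$ has the stated properties, and $\operatorname{tr}(a(Du)D^2u)=0$ away from $0$. Finally, $u(x',0)=|x'|$ and $u(0,x'')=-|x''|$. So $u$ is not differentiable at $0$, and no $C^2$ function touches it there from either side. Thus $u$ is a solution in $\mathbb R^n$. ∎

## 8. Proof of Theorem 3

**Proposition 10.** *Let $0<\theta<1$, and let $u\in C^2(\overline{B_1})$ satisfy*
$$-\theta\|(D^2u)^+\|\le\Delta u\le\theta\|(D^2u)^-\|.\tag{11}$$
*Then $\|u\|_{C^{1,1-\theta}(B_{1/8})}\le C(n,\theta)\|u\|_\infty$.*

*Proof.* Assume $|u|\le1$ and put $\mu_0=256$. For a random vector $X$ with values in $\overline{B_1}$, write $\operatorname{Var}X=\mathbb E|X-\mathbb EX|^2$. For $|c|\le\frac12$ and $0\le r\le1$, define
$$u^\sharp(c,r)=\max\Big\{\mathbb Eu(X)+\frac{\mu_0}2(r^2-\operatorname{Var}X):\ \mathbb EX=c,\ \operatorname{Var}X\le r^2\Big\}.$$
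By weak compactness the maximum is attained, and $u^\sharp$ is upper semicontinuous. We show that it is a subsolution of
$$\mathcal L=\Delta_c+\partial_r^2-\frac{1-\theta}r\,\partial_r .$$

*Step 1: contact points.* Fix an interior point $(c,r)$. By Carathéodory's theorem, some maximizer $X$ takes finitely many values $x_i$, with probabilities $\pi_i>0$. The function
$$(c,t)\mapsto\max\big\{\mathbb E[u(X)-\tfrac{\mu_0}2|X|^2]:\ \mathbb EX=c,\ \mathbb E|X|^2\le t\big\}$$
is concave, and nondecreasing in $t$. Take a supergradient at $(c,|c|^2+r^2)$ and test it with point masses. This gives $\mu\ge\mu_0$ and an affine function $\ell$ with
$$\Gamma(x):=\ell(x)+\tfrac\mu2|x|^2-u(x)\ge0\ \text{ on }\overline{B_1},\qquad \mathbb E\Gamma(X)=\tfrac{\mu-\mu_0}2(\operatorname{Var}X-r^2).$$
Consequently $\Gamma(x_i)=0$ and $(\mu-\mu_0)(r^2-\operatorname{Var}X)=0$.

Let $x_*$ minimize $\ell+\frac\mu2|x|^2$ on $\overline{B_1}$. Then $\frac\mu2|x_i-x_*|^2\le\operatorname{osc}u\le2$, so $|x_i-x_*|\le\frac18$. Since $c$ is an average of the $x_i$, we get $|x_i-c|\le\frac14$. Thus the $x_i$ are interior points, and $D^2u(x_i)\le\mu I$. By (11),
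$$D^2\Gamma(x_i)\ge0,\qquad\Delta\Gamma(x_i)\le(n+\theta)\mu.\tag{12}$$

*Step 2: competitors.* Let $(\tilde c,\tilde r)=(c,r)+\zeta$ with $\zeta$ small. We construct an admissible $\tilde X$ with $(\mu-\mu_0)(\tilde r^2-\operatorname{Var}\tilde X)=0$. Its probabilities will be $\pi_i+O(|\zeta|)$, and its values will be
$$\tilde x_i=x_i+T_i\zeta+O(|\zeta|^2),\qquad T_i\text{ linear},\quad\|T_i\|\le1.$$

Let $\Pi$ be the affine hull of the $x_i$. Write $\tilde c=c_\parallel+c_\perp$, with $c_\parallel\in\Pi$ and $c_\perp$ orthogonal to $\Pi$. There are three cases.

1. If $\operatorname{Var}X<r^2$, then $\mu=\mu_0$. Translate $X$ by $\tilde c-c$.
2. Suppose $\operatorname{Var}X=r^2$ and the points $(x_i,|x_i|^2)$ affinely span $\Pi\times\mathbb R$. Translate by $c_\perp$, and adjust the probabilities to obtain mean $\tilde c$ and variance $\tilde r^2$.
3. In the remaining case, $|x_i|^2$ is an affine function of $x_i$. So the $x_i$ lie on a sphere with centre $a\in\Pi$ and radius $R=(|c-a|^2+r^2)^{1/2}$. Put
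$$\tilde R=(|c_\parallel-a|^2+\tilde r^2)^{1/2},\qquad\tilde x_i=c_\perp+a+\frac{\tilde R}R(x_i-a).$$
Adjust the probabilities to obtain mean $\tilde c$. The variance is then $\tilde R^2-|c_\parallel-a|^2=\tilde r^2$. Moreover $|\tilde x_i-x_i|^2=|c_\perp|^2+(\tilde R-R)^2\le|\zeta|^2$.

In each case, since $\Gamma$ and $D\Gamma$ vanish at the $x_i$,
$$u^\sharp(\tilde c,\tilde r)\ge\ell(\tilde c)+\tfrac\mu2(|\tilde c|^2+\tilde r^2)-\mathbb E\Gamma(\tilde X)=P(\zeta)+o(|\zeta|^2),$$
where
$$P(\zeta)=\ell(\tilde c)+\tfrac\mu2(|\tilde c|^2+\tilde r^2)-\tfrac12\sum_i\pi_i\,D^2\Gamma(x_i)[T_i\zeta].$$
Equality holds at $\zeta=0$. There $P_r=\mu r$, and (12) gives
$$\Delta P\ge(n+1)\mu-(n+\theta)\mu=(1-\theta)\mu.$$
Hence $\mathcal LP\ge0$ at $(c,r)$.

*Step 3: a barrier.* Condition (11) also holds for $-u$. Put $w=u^\sharp+(-u)^\sharp$. Then $w(c,0)=0$ and $w\le2+\mu_0$. For $|c_0|\le\frac14$, let
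$$\psi=16(2+\mu_0)\Big(|c-c_0|^2+\frac{3n}\theta\big(r^{2-\theta}-\tfrac12r^2\big)\Big).$$
Since $\mathcal Lr^{2-\theta}=0$ and $\mathcal L(r^2/2)=\theta$, we have $\mathcal L\psi<0$. By Step 2, $w-\psi$ has no interior maximum in $\overline{B_{1/2}}\times[0,1]$. Also $w\le\psi$ on the boundary. Therefore $w(c_0,r)\le Cr^{2-\theta}$.

Use $X=c_0\pm h$, with equal probabilities, in one envelope and $X=c_0$ in the other. This gives
$$|u(c_0+h)+u(c_0-h)-2u(c_0)|\le2w(c_0,|h|)\le C|h|^{2-\theta}\qquad(|h|\le\tfrac12).$$
The second-difference characterization of $C^{1,1-\theta}$ [St, Ch. V, §4] finishes the proof. ∎

Now put $\theta=p-2$. The smooth approximations in (T5) satisfy
$$\Delta u+\theta\,\frac{D^2u[Du]}{|Du|^2+\eta}=0,$$
and hence (11). Proposition 10 therefore gives a uniform interior $C^{1,3-p}$ estimate for $p$-harmonic functions.

The operator $\Delta_p^N$ satisfies (A1)–(A3) and is unchanged by (3). Fix $\beta<3-p$.

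The limits in Lemma 7(b) solve linear equations with constant coefficients. They satisfy $\operatorname{fl}(v,\rho_1)\le C\rho_1^2\le\frac12\rho_1^{1+\beta}$ for small $\rho_1$. This gives (I) for small $\varepsilon$ and $|q|\ge Q$, with a suitable $Q$.

For $|q|\le Q$, the limits in Lemma 7(a) are $p$-harmonic. They satisfy
$$\operatorname{fl}(u,\rho_2)\le C(1+Q)\rho_2^{4-p}\le\tfrac12\rho_2^{1+\beta}$$
for small $\rho_2$. Thus (I) holds for this operator, and the iteration of Section 6 proves Theorem 3. ∎

## 9. Proof of Theorem 4

Write $u(x)=g(|x|)$, and fix a compact interval $J$ of positive radii. By (A1), a test function touching $g$ from above in $J$, with $\phi'\ne0$, satisfies
$$|\phi'|^\alpha\phi''\ge-C_J(1+|\phi'|^{1+\alpha}).$$
On smaller intervals, the same holds for the sup-convolutions $g_\varepsilon$. Let
$$\Psi(s)=\int_0^s\frac{|t|^\alpha}{1+|t|^{1+\alpha}}\,dt .$$
This is an odd, increasing, Lipschitz homeomorphism of $\mathbb R$.

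Since $g_\varepsilon$ is semiconvex, the derivative of $\Psi(g_\varepsilon')$ is a measure with nonnegative singular part. Its density is at least $-C_J$ almost everywhere on $\{g_\varepsilon'\ne0\}$, and vanishes almost everywhere on $\{g_\varepsilon'=0\}$. So $\Psi(g_\varepsilon')+C_Jr$ is nondecreasing.

The $g_\varepsilon$ are uniformly bounded, so this monotonicity bounds $g_\varepsilon'$ locally. By Helly's theorem, $g$ is locally Lipschitz and $\Psi(g')+C_Jr$ is nondecreasing off a null set. The same argument applies to $-g$. Hence $\Psi(g')$ is locally Lipschitz. It follows that $g\in C^1$ and that $W=|g'|^\alpha g'$ is locally Lipschitz for $r>0$. This settles the first assertion in an annulus.

Where $g'\ne0$, the function $g'$ is locally Lipschitz, so the equation holds almost everywhere. The eigenvalues of $D^2u$ are $g''$ and $g'/r$. Put
$$b=(1+\alpha)\|f\|_\infty/\lambda,\qquad\gamma=(1+\alpha)(n-1)\Lambda/\lambda.$$
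As in [BD], ellipticity gives
$$-b-\gamma|W|/r\le|W|'\le b\quad\text{almost everywhere}.\tag{13}$$

In a ball, (13) shows that $|W|(0+)$ exists in $[0,\infty]$. Suppose it is positive. Changing the sign of $u$ if necessary, we have $u(x)\ge u(0)+c|x|$ near $0$, for some $c>0$. Then $u(0)+\frac c2x_1+t|x|^2$ touches $u$ from below at $0$ for every $t$. This contradicts the equation for large $t$.

So $|W|(0+)=0$, and (13) gives $|W|\le br$ and $|W'|\le(1+\gamma)b$. Hence $u\in C^1$ at the origin too, and $|Du|^\alpha Du=W(r)x/r$ is Lipschitz with constant $(1+\gamma)b$. The inverse of $\xi\mapsto|\xi|^\alpha\xi$ is Hölder with exponent $1/(1+\alpha)$, so $Du$ is too.

Finally, let $F$ and $f$ be continuous. Along a fixed ray, the equation holds almost everywhere on $\{g'\ne0\}$ and is strictly increasing in $g''$. It therefore expresses $g''$ as a continuous function of $(r,g')$. Thus $g\in C^2$ there. ∎

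## References

[ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997).

[AR] A. Attouchi, E. Ruosteenoja, *Remarks on regularity for p-Laplacian type equations in non-divergence form*, J. Differential Equations 265 (2018).

[ART] D. Araújo, G. Ricarte, E. Teixeira, *Geometric gradient estimates for solutions to degenerate elliptic equations*, Calc. Var. PDE 53 (2015).

[ATU] D. Araújo, E. Teixeira, J. M. Urbano, *A proof of the $C^{p'}$-regularity conjecture in the plane*, Adv. Math. 316 (2017).

[BBLL] S. Baasandorj, S.-S. Byun, K.-A. Lee, S.-C. Lee, *$C^{1,\alpha}$-regularity for a class of degenerate/singular fully nonlinear elliptic equations*, arXiv:2209.14581.

[BD] I. Birindelli, F. Demengel, *Regularity for radial solutions of degenerate fully nonlinear equations*, arXiv:1110.3614.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.

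[CE] M. Crandall, L. C. Evans, *A remark on infinity harmonic functions*, Electron. J. Differ. Equ. Conf. 6 (2001).

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. AMS 27 (1992).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HNY] Q. Han, N. Nadirashvili, Y. Yuan, *Linearity of homogeneous order-one solutions to elliptic equations in dimension three*, Comm. Pure Appl. Math. 56 (2003).

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[IS1] C. Imbert, L. Silvestre, *$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations*, Adv. Math. 233 (2013).

[IS2] C. Imbert, L. Silvestre, *Estimates on elliptic equations that hold only where the gradient is large*, J. Eur. Math. Soc. 18 (2016).

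[JLM] P. Juutinen, P. Lindqvist, J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001).

[L] J. Lewis, *Regularity of the derivatives of solutions to certain degenerate elliptic equations*, Indiana Univ. Math. J. 32 (1983).

[LL] S.-C. Lee, T. Lee, *The $C^{p'}$-regularity conjecture near $p=2$*, arXiv:2609.09966.

[M] C. Mooney, *Minimizers of convex functionals with small degeneracy set*, Calc. Var. PDE 59 (2020).

[MWZ] D. Ma, P. Wang, H. Zhu, *The $C^{p'}$-regularity conjecture at large exponents*, arXiv:2612.05326; see also arXiv:2612.14421.

[NV] N. Nadirashvili, S. Vlăduţ, *Singular solutions of Hessian fully nonlinear elliptic equations*, arXiv:0805.2694.

[O] J. Oh, *The $C^{p'}$-regularity conjecture under axial symmetry*, arXiv:2612.09332.

[PRS] E. Pimentel, G. Rampasso, M. Santos, *Improved regularity for the p-Poisson equation*, Nonlinearity 33 (2020).

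[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. PDE 32 (2007).

[Sh] *Sharp regularity of $p$-harmonic functions near $p=2$*, arXiv:2612.13058.

[St] E. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970.
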